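\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Non-polar singularities of local zeta functions]
{A short proof of the Kamimoto--Nose theorem on non-polar singularities of local zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamimoto and Nose determined the behaviour at $s=-1/b$ of the local zeta function of $x^ay^b+x^ay^{b-q}e^{-1/|x|^p}$, for even $q$, and deduced that its singularity there is not a pole. We prove their theorem using only changes of variables, Fubini's theorem and dominated convergence. After integrating in $x$ first, the zeta function becomes a Laplace integral with an amplitude of order $t^{-\theta}$. The three cases of the theorem are $\theta<1$, $\theta=1$ and $\theta>1$. The argument extends to odd $q$.
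\end{abstract}

\maketitle

\section{The theorem}

Let $a,b,q$ be integers with $0\le a<b$, $b\ge2$ and $1\le q\le b$, and let $p>0$ be real. Put
\[
f(x,y)=x^ay^b+x^ay^{b-q}e^{-1/|x|^p},\qquad
Z(s)=\int_{\R^2}|f|^s\varphi\,dx\,dy,
\]
where $e^{-1/|x|^p}$ means $0$ at $x=0$, and $\varphi$ is a real continuous function with compact support. For real $\sigma$ we write
\[
X=b\sigma+1,\qquad \kappa=1-\frac ab,\qquad \theta=\frac{\kappa}{p}.
\]

\begin{theorem}[{\cite[Theorem 2.1]{KN}, for smooth $\varphi$}]\label{main}
Let $q$ be even. The integral $Z(\sigma)$ converges absolutely for $\sigma>-1/b$, and the following hold as $\sigma\downarrow-1/b$.
\begin{enumerate}
\item[(i)] If $p>1-a/b$, then $X^{1-\theta}Z(\sigma)\to4A\,\varphi(0,0)$, where
\[
A=\int_0^\infty x^{-a/b}\bigl(1-e^{-1/(qx^p)}\bigr)\,dx\in(0,\infty).
\]
\item[(ii)] If $p=1-a/b$, then $|\log X|^{-1}Z(\sigma)\to\dfrac4{pq}\,\varphi(0,0)$.
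\item[(iii)] If $p<1-a/b$, then $Z(\sigma)$ tends to the finite limit
\[
B(\varphi)=\int_{\R^2}|f|^{-1/b}\varphi\,dx\,dy,
\]
which is positive if $\varphi\ge0$ and $\varphi(0,0)>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Corollary 2.2]{KN}}]\label{cor}
If $q$ is even, $\varphi\ge0$ and $\varphi(0,0)>0$, then $Z$ has no meromorphic continuation to a neighbourhood of $-1/b$.
\end{corollary}

\subsection*{Previous work}
The local zeta function of a real analytic function, with a smooth test function, is meromorphic on $\mathbb C$ by Bernstein--Gel'fand \cite{BG} and Atiyah \cite{At}. Greenblatt \cite{Gr} determined the critical integrability index of non-flat smooth functions of two variables. He also showed that the function $f$ above, with $q=2$ and $p=1/(2b)$, has $|f|^{-1/b}$ integrable near the origin.

Theorem~\ref{main} and Corollary~\ref{cor} are due to Kamimoto and Nose. Their proof \cite[\S\S3--4]{KN} cuts a rectangle along a curve $\lambda y=e^{-1/(qx^p)}$ and bounds the integral on both sides by two model integrals depending on $\lambda$. The main model integral is split into three pieces in case (i), split further in case (ii), and split differently in case (iii). The pieces are treated by Taylor estimates. A second limit $\lambda\to0$ gives the constants, and a localization argument then inserts $\varphi$. The corollary also uses Greenblatt's theorem and a Landau-type theorem \cite[\S5]{KN}.

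Nose \cite[Theorem 3.4]{No} later obtained the same limits for a function with a second flat term, and expressed $A$ by the gamma function. His paper develops expansions of the integrals $\int_0^r u^{\alpha+\beta X}e^{-X/(qu^p)}du$ by means of incomplete gamma functions \cite[\S4.1]{No}. I know of no simpler treatment than these.

\subsection*{What is new}
The contribution is the proof. The model integrals in \cite{KN} are integrated in $y$ first. This produces a difference quotient in $X$, which needs a different analysis in each case. We integrate the exact integrand in $x$ first. A single limit, Lemma~\ref{key}, then holds for every $p$ and gives all three cases. No model integral, auxiliary parameter, Taylor estimate or localization is needed, and no result from the papers above is used.

Section~2 is the complete proof of the theorem. Section~3 derives the corollary without Greenblatt's theorem or the Landau-type theorem. Section~4 is a supplement: it removes the parity assumption on $q$ made in \cite{KN}, and recovers Nose's variant.

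The variable $X$ and the role of the curve $y^q=e^{-1/x^p}$ come from \cite{KN}. Step~3 below is the classical Abelian argument for Laplace integrals (cf.\ \cite[Chapter V]{Wi}), written out in full.

\section{Proof of Theorem~\ref{main}}

Since $f$ is bounded on the support of $\varphi$, it suffices to consider $0\le X\le1/2$, that is, $-1/b\le\sigma\le-1/(2b)$. All constants below are uniform in this range. We have
\begin{equation}\label{w}
w^\sigma\le1+w^{-1/b}\qquad(w>0).
\end{equation}

\subsection*{Step 1: a Laplace integral}
Since $q$ is even, $|f|$ is even in each variable and $|f|\ge|x|^a|y|^b$. By \eqref{w} and $a<b$, the region $|y|\ge1/e$ contributes $O(1)$ to $Z(\sigma)$. Fold the remaining region onto the first quadrant, which replaces $\varphi$ by
\[
\Phi(x,y)=\varphi(x,y)+\varphi(-x,y)+\varphi(x,-y)+\varphi(-x,-y),
\]
and put $y=e^{-t}$. Then $f=x^ae^{-bt}\bigl(1+e^{qt-x^{-p}}\bigr)$, so
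\begin{equation}\label{lap}
Z(\sigma)=\int_1^\infty e^{-Xt}\,t^{-\theta}g(t,X)\,dt+O(1),
\end{equation}
where
\begin{equation}\label{g}
g(t,X)=t^\theta\int_0^\infty x^{a\sigma}
\bigl(1+e^{qt-x^{-p}}\bigr)^\sigma\,\Phi(x,e^{-t})\,dx .
\end{equation}
To justify Fubini's theorem, do this computation first for $|\varphi|$. The lemma below shows that $g$ is bounded. Hence $Z(\sigma)$ converges absolutely if $X>0$, and also if $X=0$ and $\theta>1$.

\subsection*{Step 2: the amplitude}

\begin{lemma}\label{key}
The function $g$ is bounded on $[1,\infty)\times[0,1/2]$, and
\[
g(t,X)\to L:=\frac{4\varphi(0,0)}{\kappa\,q^{\theta}}
\qquad\text{whenever $t\to\infty$ and $X\log t\to0$.}
\]
\end{lemma}

\begin{proof}
For $x>t^{-1/p}$ we have $qt-x^{-p}\ge t$, so the middle factor in \eqref{g} is at most $e^{-t/(2b)}$. By \eqref{w}, the integral of $x^{a\sigma}|\Phi(x,e^{-t})|$ over $x>0$ is bounded. So this range contributes $O(t^\theta e^{-t/(2b)})$ to $g$.

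For $x<t^{-1/p}$ put $x=t^{-1/p}u$. Since $1+a\sigma=\kappa+aX/b$, this range contributes
\begin{equation}\label{u}
t^{-aX/(bp)}\int_0^1u^{a\sigma}
\bigl(1+e^{t(q-u^{-p})}\bigr)^\sigma\,\Phi(t^{-1/p}u,e^{-t})\,du .
\end{equation}
The prefactor is at most $1$, and the integrand is dominated by $\|\Phi\|_\infty u^{-a/b}$. Thus $g$ is bounded.

In the stated limit, $\sigma\to-1/b$ and the prefactor tends to $1$. The middle factor tends to $1$ if $u<q^{-1/p}$, and to $0$ if $u>q^{-1/p}$. By dominated convergence,
\[
g(t,X)\to\Phi(0,0)\int_0^{q^{-1/p}}u^{-a/b}\,du=L.\qedhere
\]
\end{proof}

\subsection*{Step 3: the three cases}
Let $X\downarrow0$.

\smallskip
\noindent\emph{Case} (i): $\theta<1$. Put $t=r/X$ in \eqref{lap}. For fixed $r>0$ we have $t\to\infty$ and $X\log t\to0$. The lemma and dominated convergence give
\[
X^{1-\theta}Z(\sigma)=\int_X^\infty e^{-r}r^{-\theta}g(r/X,X)\,dr+o(1)
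\longrightarrow L\,\Gamma(1-\theta).
\]
This equals $4A\varphi(0,0)$, because by Tonelli's theorem
\[
A=\iint_{\substack{x,r>0\\ qrx^p<1}}x^{\kappa-1}e^{-r}\,dx\,dr
=\int_0^\infty\frac{(qr)^{-\theta}}{\kappa}\,e^{-r}\,dr
=\frac{\Gamma(1-\theta)}{\kappa\,q^\theta}.
\]

\smallskip
\noindent\emph{Case} (ii): $\theta=1$. Put $t=X^{-r}$ in \eqref{lap}:
\[
\frac{Z(\sigma)}{|\log X|}=\int_0^\infty\exp(-X^{1-r})\,g(X^{-r},X)\,dr+o(1).
\]
Again $t\to\infty$ and $X\log t\to0$ for fixed $r>0$. For $r<1$ the exponential is at most $1$ and tends to $1$. For $r>1$ it is at most $\exp(-2^{r-1})$ and tends to $0$. By the lemma and dominated convergence the limit is $L$, which is $4\varphi(0,0)/(pq)$ since $\kappa=p$.

\smallskip
\noindent\emph{Case} (iii): $\theta>1$. Step~1 with $X=0$ shows that $|f|^{-1/b}\varphi$ is integrable. By \eqref{w} and dominated convergence, $Z(\sigma)\to\int|f|^{-1/b}\varphi$. This integral is positive if $\varphi\ge0$ and $\varphi(0,0)>0$. \qed

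\section{Proof of Corollary~\ref{cor}}

By absolute convergence, $Z$ is holomorphic for $\operatorname{Re}s>-1/b$ and may be differentiated under the integral sign there. Suppose it continues meromorphically to a neighbourhood of $-1/b$. Then $Z(\sigma)\sim cX^m$ for some integer $m$ and some $c\ne0$. This is impossible in cases (i) and (ii).

In case (iii) the continuation must be holomorphic at $-1/b$, so every derivative of $Z$ stays bounded as $\sigma\downarrow-1/b$. Take an even integer $k\ge1/p$. Fatou's lemma gives
\[
\int|f|^{-1/b}(\log|f|)^k\varphi\,dx\,dy
\le\liminf_{\sigma\downarrow-1/b}Z^{(k)}(\sigma)<\infty .
\]
Now consider the region $y=e^{-t}$, $t>T$, $0<x<(qt)^{-1/p}$, with $T$ large. There $0<f\le2e^{-bt}\le e^{-t}$ and $\varphi\ge\varphi(0,0)/2$. So the integral on the left is at least a positive multiple of $\int_T^\infty t^{k-1/p}\,dt=\infty$, a contradiction. \qed

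\section{Two extensions}

\begin{proposition}
Theorem~\ref{main} and Corollary~\ref{cor} also hold for odd $q$.
\end{proposition}

\begin{proof}
With $E=e^{-1/(q|x|^p)}$ we have
\[
|f|\ge|x|^a|y|^{b-q}\bigl||y|^q-E^q\bigr|
\ge|x|^a|y|^{b-1}\bigl||y|-E\bigr| .
\]
Since $b\ge2$ and $a<b$, integration in $y$ and then in $x$ shows that $|f|^{-1/b}\varphi$ is integrable on $|y|\ge1/e$. This region therefore still contributes $O(1)$. We obtain \eqref{lap} with $g=g_++g_-$, where
\[
g_\pm=t^\theta\int_0^\infty x^{a\sigma}\bigl|1\pm e^{qt-x^{-p}}\bigr|^\sigma
\bigl(\varphi(x,\pm e^{-t})+\varphi(-x,\pm e^{-t})\bigr)\,dx .
\]

To prove Lemma~\ref{key} for this $g$, cut at $x=(2/t)^{1/p}$. For larger $x$ we have $|1\pm e^{qt-x^{-p}}|\ge e^{t/2}-1$, which gives a contribution $O(t^\theta e^{-t/(4b)})$. For smaller $x$ substitute as in \eqref{u}, now with $0<u<2^{1/p}$. For $t\ge1$ and real $z$ we have $|1\pm e^{tz}|\ge|1-e^z|$. By \eqref{w}, the integrands are thus dominated by a constant times
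\[
u^{-a/b}\Bigl(1+\bigl|1-e^{q-u^{-p}}\bigr|^{-1/b}\Bigr).
\]
This is integrable on $(0,2^{1/p})$: the function $1-e^{q-u^{-p}}$ tends to $1$ as $u\to0$, its only zero is simple, and $1/b<1$. The pointwise limits of the middle factor are unchanged. So $g_+$ and $g_-$ are bounded and each tends to $L/2$. Step~3 and Section~3 now apply word for word.
\end{proof}

\begin{proposition}[{Nose \cite[Theorem 3.4]{No}}]
Let $q$ and $\tilde q$ be even, with $2\le\tilde q\le a$, and let $\tilde p>0$. Then Theorem~\ref{main} holds with $f$ replaced by $f+x^{a-\tilde q}y^be^{-1/|y|^{\tilde p}}$.
\end{proposition}

\begin{proof}
The only change in Section~2 is that $x^{-\tilde q}\exp(-e^{\tilde pt})$ is added inside the bracket in \eqref{g}. This term is positive and $\sigma<0$, so all upper bounds remain valid. At $x=t^{-1/p}u$, with $u$ fixed, it tends to $0$ as $t\to\infty$. So the pointwise limits in \eqref{u} are unchanged.
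\end{proof}

\end{document}
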